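# Betti numbers and the geodesic flow: a linear Ricci threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Betti numbers of a closed manifold without conjugate points by a Liouville average of Jacobi fields. Suppose that sec ≥ −1 and Ric ≤ −δ. When there are no focal points, this extends the Di Cerbo–Stern range 4k² < δ to 2k ≤ δ, which is optimal for every integer δ. It also raises their decay exponent from √δ − 2k to at least δ − 2k. When there are focal points, the same holds with an explicit correction term. An example shows that the comparison lemma of the earlier work fails in the presence of focal points.

## 1. Introduction

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n=m+1\ge2$. We write $\beta_k(M)=b_k(M)/\operatorname{vol}(M)$, and $b_k^{(2)}(M)$ for the $L^2$-Betti number. The symbol $\mathbb E$ denotes the Liouville average over the unit tangent bundle $SM$.

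### Previous results

The main theorem of Di Cerbo and Stern [DS1] concerns manifolds without conjugate points satisfying $|\sec|\le1$ and $\mathrm{Ric}\le-\delta$. It states that if $\delta>4k^2$, then finite covers $M'$ of large injectivity radius satisfy
$$\beta_k(M')\le Ce^{-(\sqrt\delta-2k)\operatorname{inj}(M')}.\tag{1}$$
They also state that $b_k^{(2)}(M)=0$. Their sequel [DS2] has the same range and exponent. For $-1\le\sec\le0$, Jost and Xin [JX] had proved $L^2$-vanishing when $\delta\ge4k^2$. I know of no better result in general degree under a Ricci upper bound.

More is known under the stronger assumption $-1\le\sec\le-a^2$. The vanishing theorem of Donnelly and Xavier [DX] was sharpened to the threshold $(m-k)a=k$; see [ER, BB, Pa]. Stern [St, §5] obtains the decay exponent $(m-k)a-k$. For hyperbolic manifolds this is $n-1-2k$. In dimension four, a recent preprint [OA] announces the full Singer conjecture.

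The proof of (1) has a gap. Let $U$ be the shape operator of a geodesic sphere and $H=\operatorname{tr}U$. The lemma closing [DS1, §3] deduces $H\ge\sqrt\delta\coth(\sqrt\delta\,r)$ from the inequality $H^2\ge|U|^2$. That inequality holds for convex spheres, but not in general. Proposition E shows that the lemma itself is false. We therefore keep track of non-convexity.

### New results

Assume that $M$ has no conjugate points. For $v\in SM$, lifted to the universal cover, consider the sphere of radius $t$ about the foot point of $v$. Let $N(v,t)$ be the number of its negative principal curvatures at $\exp(tv)$. Put
$$q=\max_{v,t}N(v,t),\qquad \bar q=\limsup_{t\to\infty}\frac1{2t}\log\mathbb E\exp\Big(2\int_0^tN(v,s)\,ds\Big).$$
Then $0\le\bar q\le q$. **Both numbers vanish if $M$ has no focal points, and in particular if $\sec\le0$.** For $\delta>0$ put
$$\delta^*=\lfloor\delta\rfloor+\sqrt{\delta-\lfloor\delta\rfloor}\ \ge\ \max(\delta,\sqrt\delta).$$

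For $\theta\ge0$, say that $M$ *has decay $\theta$ in degree $k$, with constant $C$*, if $b_k^{(2)}(M)=0$ and
$$\beta_k(M')\le C\min\big(e^{-\theta\rho},\,1/\rho\big)$$
for every finite cover $M'$, including $M$ itself, with $\rho=\operatorname{inj}(M')\ge2$.

**Theorem A.** *Suppose $M$ has no conjugate points, $\sec\ge-1$ and $\mathrm{Ric}\le-\delta<0$.*

1. *If $2(k+q)\le\delta$, then $M$ has decay $\delta^*-2q-2k$ in degree $k$, with a constant depending only on $n$.*
2. *If $0<\theta<\delta-2\bar q-2k$, then $M$ has decay $\theta$ in degree $k$, with a constant depending on $M$ and $\theta$.*

For example, take $q=0$ and $\delta=100$. The range in (1) grows from $k\le4$ to $k\le50$, and the exponent for $k=1$ grows from $8$ to $98$.

For $q=0$ and integer $\delta$, the range $2k\le\delta$ is best possible. Indeed, if $2k>\delta$, then a closed hyperbolic $2k$-manifold has $\mathrm{Ric}=-(2k-1)\le-\delta$ and $b_k^{(2)}=|\chi|>0$.

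Theorem A follows from an inequality that needs no negativity of curvature. Along the geodesic $\gamma_v$, let $A=A(v,t)$ be the normal Jacobi tensor with $A(0)=0$ and $A'(0)=I$. Using operator norms, set
$$j=\det A,\qquad a_k=\|\Lambda^k(1\oplus A)\|,\qquad Z_k(t)=\mathbb E\,\frac{a_k(v,t)^2}{j(v,t)}.$$

**Theorem B.** *Suppose $M$ has no conjugate points and $-1\le\sec\le\kappa$, where $\kappa\ge1$. Let $0\le k\le m$. With $C=C(n,\kappa)$,*
$$\beta_k(M)\le C\Big(\int_1^{R}\frac{dt}{Z_k(t)}\Big)^{-1}\qquad\text{for }1<R\le\operatorname{inj}(M).$$
*The same bound holds for $b_k^{(2)}(M)/\operatorname{vol}(M)$, for every $R>1$.*

The Donnelly–Xavier and Price inequalities require a sign condition at every point of the spheres involved. Theorem B involves only an average over all geodesics.

In nonpositive curvature it gives more. Let $\mu_1(v)\ge\dots\ge\mu_m(v)$ be the eigenvalues of $w\mapsto-R(w,v)v$ on $v^\perp$.

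**Theorem C.** *Let $-1\le\sec\le0$ and $\theta\ge0$. Then $M$ has decay $\theta$ in degree $k$, with a constant depending only on $n$, in each of the following cases:*

1. *$\sum_{i>k}\sqrt{\mu_i}\ge k+\theta$ on $SM$;*
2. *$0<2k<m$ and $\sum_{i>k}\mu_i\ge\sum_{i\le k}\mu_i+\theta$ on $SM$.*

Part 1 contains the pinched exponent $(m-k)a-k$, but it also allows flat planes. Part 2 with $\theta=0$ is pointwise and scale invariant, and has the following consequence.

**Corollary D.** *Let $n\ge4$ be even. Suppose there is a function $f\ge0$ on $M$ such that $\sec_x\ge-f(x)$ for all $x$. Suppose also that either*

* *$\mathrm{Ric}_x\le-(n-2)f(x)$ for all $x$, or*
* *$\sec_x\le-(1-2/n)f(x)$ for all $x$.*

*Then $M$ satisfies the Singer conjecture: $b_k^{(2)}(M)=0$ for $k\ne n/2$. Hence $(-1)^{n/2}\chi(M)\ge0$.*

**Proposition E.** *Let $n\ge4$ and $0<\varepsilon<1/3$. There is a closed $n$-manifold without conjugate points such that $|\sec|\le1$, $\mathrm{Ric}\le-(n-3-\varepsilon)$ and $\bar q<\varepsilon$, and which has the following property. Some geodesic sphere of radius less than the injectivity radius has all its principal curvatures negative at some point.*

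For these metrics $H$ takes negative values, yet Theorem A(2) applies whenever $2k<n-3$.

**Scope.** Theorem A strictly improves (1) whenever $2\bar q<\delta-\sqrt\delta$. This includes every manifold without focal points, for every $k\ge1$. Theorem B also recovers (1) whenever the conclusion of the lemma of [DS1] holds on the universal cover; see (5). For the remaining manifolds with focal points I neither prove nor refute (1), and I know of no valid proof of it. For $q=0$, I do not settle vanishing in the window $2k-1<\delta<2k$.

## 2. Jacobi fields

Identify the normal spaces along $\gamma_v$ by parallel transport. Write $K(t)w=-R(w,\dot\gamma_v)\dot\gamma_v$. The shape operator of the sphere of radius $t$ is the symmetric operator $U=A'A^{-1}$, and
$$A''=KA,\qquad U'=K-U^2,\qquad H=\operatorname{tr}U=j'/j.$$
Let $\pi:SM\to M$ be the projection, $\varphi_t$ the geodesic flow, and $F_t=\pi\circ\varphi_t$. We give $SM$ the Sasaki metric.

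**Lemma 1.** *Under the hypotheses of Theorem B,*
$$-1\le U\le\coth t,\qquad a_k\le e^{kt},\qquad j(v,1)\ge c(n,\kappa)>0.$$
*Moreover, $\|\Lambda^kdF_t\|\le2^ka_k$ for $t\ge1$.*

*Proof.* Since $K\le1$, the standard Riccati comparison gives $U\le\coth t$. Hence $\|A\|\le\sinh t$ and $a_k\le e^{kt}$.

The lower bound is Green's argument [Gr]. For a parallel unit vector $w$, the function $u=\langle Uw,w\rangle$ satisfies $u'\le1-u^2$. If $u<-1$ at some time, then $u$ reaches $-\infty$ in finite time. This is impossible without conjugate points.

At $t_0=\kappa^{-1/2}$, Rauch's theorem gives $j\ge(t_0\sin1)^m$. Together with $H\ge-m$, this bounds $j(v,1)$ from below.

For the last assertion, let $B$ be the Jacobi tensor with $B(0)=I$ and $B'(0)=0$. In the orthogonal splitting $T_vSM=\mathbb R\oplus v^\perp\oplus v^\perp$,
$$dF_t(s,w_1,w_2)=s\dot\gamma_v(t)+A(t)(Sw_1+w_2),\qquad S=A(t)^{-1}B(t).$$
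With $t$ fixed, the Jacobi tensor $B-AS$ vanishes at time $t$. At time $0$ it has value $I$ and derivative $-S$. Reversing the geodesic shows that $S=U(-\varphi_tv,t)$, so $\|S\|\le\coth1$. Thus $dF_t$ is a map of norm at most $2$ followed by $1\oplus A(t)$. ∎

## 3. Proof of Theorem B

An operator that induces the identity on cohomology has squared Hilbert–Schmidt norm at least $b_k$. We build such an operator from the geodesic flow. Transporting forms along geodesics also underlies Pansu's work [Pa]. Here we integrate the transported form against Chern's angular form.

Passing to the orientation cover costs at most a factor $2$, so assume that $M$ is oriented.

**Step 1: the angular form.** Chern [Ch] constructed an $m$-form $\psi$ on $SM$ such that
$$\pi_*\psi=1,\qquad d\psi=\pi^*e.$$
Here $\pi_*$ is integration over the fibres. The form $e$ is the Euler form up to sign, and is zero for odd $n$. In an oriented orthonormal frame $(e_1,\dots,e_m,v)$, the form $\psi$ is a universal polynomial in the vertical forms $\langle Dv,e_i\rangle$ and the curvature forms. Therefore $|\psi|\le C(n,\kappa)$.

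We choose signs so that $d\pi_*=\pi_*d$ and $\pi_*(\pi^*\alpha\wedge\omega)=\alpha\wedge\pi_*\omega$. Define
$$Q\omega=\pi_*(\omega\wedge\psi).$$
Then $Q\pi^*=\mathrm{id}$. If $\deg\omega<m$, then $\pi_*\omega=0$, and so
$$dQ\omega=Qd\omega\pm e\wedge\pi_*\omega=Qd\omega.\tag{2}$$

**Step 2: the operator.** Let $\zeta$ be a continuous function on $[1,R]$ with integral $1$. On $k$-forms define
$$T\alpha=\int_1^R\zeta(t)\,QF_t^*\alpha\,dt.$$
Let $G$ be the generator of $\varphi_t$. For closed $\alpha$, Cartan's formula gives
$$F_t^*\alpha-\pi^*\alpha=d\int_0^t\varphi_s^*\iota_G\pi^*\alpha\,ds.$$
The primitive has degree $k-1<m$. Hence (2) gives
$$T\alpha=\alpha+d\xi,\qquad \xi=\int_1^R\zeta(t)\int_0^tQ\varphi_s^*\iota_G\pi^*\alpha\,ds\,dt.\tag{3}$$
For $k=0$ this is read with $\xi=0$.

**Step 3: its kernel.** By the definition of fibre integration,
$$(T\alpha)(x)=\int_1^R\int_{S_xM}\zeta(t)\,\Theta(v,t)\,\alpha(\exp tv)\,dv\,dt.$$
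Here $\Theta(v,t):\Lambda^kT^*_{\exp tv}M\to\Lambda^kT_x^*M$ is a linear map. By Step 1 and Lemma 1, its norm is at most $Ca_k(v,t)$.

Suppose $R\le\operatorname{inj}(M)$. Then $(v,t)\mapsto y=\exp_x(tv)$ is injective for $1<t<R$, and $dy=j\,dv\,dt$. So $T$ has the integral kernel $\mathcal K(x,y)=\zeta\Theta/j$, supported where $1\le d(x,y)\le R$. Consequently
$$\|T\|_{HS}^2=\iint|\mathcal K|^2\,dy\,dx\le C\operatorname{vol}(M)\int_1^R\zeta(t)^2Z_k(t)\,dt.\tag{4}$$

Let $\alpha_1,\dots,\alpha_{b_k}$ be an orthonormal basis of the harmonic $k$-forms. Harmonic forms are orthogonal to exact forms, so (3) gives $\|T\alpha_i\|\ge1$. Hence $b_k\le\|T\|_{HS}^2$. Choosing
$$\zeta=Z_k^{-1}\Big/\int_1^RZ_k^{-1}$$
in (4) proves the first assertion.

**Step 4: $L^2$-Betti numbers.** Carry out the same construction on the universal cover $\widetilde M$. There every exponential map is a diffeomorphism, so any $R>1$ is allowed. The operator $T$ commutes with $\Gamma=\pi_1M$. Its kernel is bounded and supported within distance $R$ of the diagonal, so $T$ is bounded on $L^2$.

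Let $\alpha$ and $\omega$ be $L^2$ harmonic $k$-forms. By completeness they are closed and coclosed. The maps $\varphi_s$ with $0\le s\le R$ preserve Liouville measure and have uniformly bounded derivatives. So the form $\xi$ in (3) lies in $L^2$, and so does $d\xi=T\alpha-\alpha$.

Choose compactly supported cutoffs $0\le f_i\le1$ with $f_i\to1$ and $\|df_i\|_\infty\to0$. Then
$$\langle d\xi,\omega\rangle=\lim_i\langle d(f_i\xi),\omega\rangle=0.$$
Thus $\Pi T\Pi=\Pi$, where $\Pi$ is the orthogonal projection onto the $L^2$ harmonic $k$-forms.

For an equivariant operator, the $\Gamma$-Hilbert–Schmidt norm $\|\cdot\|_\Gamma$ is the $L^2$ norm of its kernel over $D\times\widetilde M$, where $D$ is a fundamental domain. This norm does not increase under composition with equivariant orthogonal projections, and $b_k^{(2)}=\|\Pi\|_\Gamma^2$; see [At]. Therefore $b_k^{(2)}\le\|T\|_\Gamma^2$. The computation (4), with $x$ ranging over $D$, completes the proof. ∎

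The function $Z_k$ does not change under finite covers. Also, for $\rho\ge2$ and $\theta\ge0$,
$$\int_1^\rho e^{\theta t}dt\ge\max\big(e^{\theta(\rho-1)},\,\rho/2\big).$$
This gives the following criterion.

**Corollary 2.** *In the setting of Theorem B, suppose $Z_k(t)\le C_0e^{-\theta t}$ for $t\ge1$, where $0\le\theta\le n$. Then $M$ has decay $\theta$ in degree $k$, with constant $C(n,\kappa)C_0$.*

In particular, by Lemma 1,
$$H\ge h\ \text{ for all }(v,t)\quad\Longrightarrow\quad Z_k(t)\le C(n,\kappa)\,e^{-(h-2k)t}\ \text{ for }t\ge1.\tag{5}$$

## 4. Proof of Theorem A

The hypotheses say that $K\le1$ and $\operatorname{tr}K\ge\delta$. They force $\delta\le m$, hence $\delta^*\le m$. They also force $\sec\le n-2$, so we may take $\kappa=n$. The trace of the Riccati equation gives
$$H'\ge\delta-|U|^2,\qquad\text{where } |U|^2=\operatorname{tr}U^2.\tag{6}$$

**Lemma 3.** *If $q\le\delta$, then $H\ge(\delta^*-q)\coth t-q$ for all $v$ and all $t>0$.*

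*Proof.* For $y\ge0$ put $\Phi(y)=\lfloor y\rfloor+(y-\lfloor y\rfloor)^2$. This function is continuous and strictly increasing. It satisfies $\Phi(y)\le y$ and, since $q$ is an integer, $\Phi(\delta^*-q)=\delta-q$. Moreover,
$$\sum x_i^2\le\Phi\Big(\sum x_i\Big)\qquad\text{for }x_i\in[0,1].\tag{7}$$
Indeed, on a slice of the cube with fixed coordinate sum, the convex function $\sum x_i^2$ attains its maximum at a vertex. At a vertex, at most one coordinate lies strictly between $0$ and $1$.

Put $c=\coth t$ and $y=(H+q)/c$. There are at most $q$ negative eigenvalues of $U$, and they lie in $[-1,0)$. They contribute at least $-q$ to $H$ and at most $q$ to $|U|^2$. The other eigenvalues, divided by $c$, lie in $[0,1]$ and have sum at most $y$. So $y\ge0$, and (7) gives
$$|U|^2\le q+c^2\Phi(y).$$
Using $c'=1-c^2$, then (6), then $y\ge\Phi(y)$, we obtain
$$cy'=H'+(c^2-1)y\ \ge\ \delta-q-c^2\Phi(y)+(c^2-1)y\ \ge\ \delta-q-\Phi(y).$$
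Hence $y'>0$ wherever $y<\delta^*-q$. As $t\to0$ we have $y\to m\ge\delta^*$. It follows that $y\ge\delta^*-q$ for all $t$. ∎

*Proof of part 1.* Lemma 3 gives $H\ge\delta^*-2q$. Apply (5) and Corollary 2.

*Proof of part 2.* Again let $c=\coth t$. An eigenvalue $\lambda\in[-1,0)$ satisfies $\lambda^2\le\lambda+2$. An eigenvalue $\lambda\in[0,c]$ satisfies $\lambda^2\le\lambda+c(c-1)$. By (6),
$$H'+H\ge\delta-2N(v,t)-mc(c-1).$$
On $[1,\infty)$ the last term is integrable and $|H|\le m\coth1$. Integrating from $1$ to $t$ and using Lemma 1, we get
$$\log j(v,t)\ge\delta t-2\int_0^tN(v,s)\,ds-C(n).$$
Therefore
$$Z_k(t)\le C(n)\,e^{-(\delta-2k)t}\;\mathbb E\exp\Big(2\int_0^tN(v,s)\,ds\Big).$$
By the definition of $\bar q$, this is at most $C(M,\theta)e^{-\theta t}$. Apply Corollary 2. ∎

## 5. Proofs of Theorem C and Corollary D

Now $0\le K\le1$, so $1/t\le U\le\coth t$. For $t\ge1$, the singular values $\sigma_1\ge\dots\ge\sigma_m$ of $A(t)$ lie in $[1,e^t]$. Hence
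$$a_k=\sigma_1\cdots\sigma_k,\qquad \frac{a_k^2}{j}=\frac{\sigma_1\cdots\sigma_k}{\sigma_{k+1}\cdots\sigma_m}.\tag{8}$$
For a symmetric operator $S$ and a subspace $E$, write $S_E$ for the compression of $S$ to $E$.

*Proof of part 1.* We adapt the entropy estimate of Osserman–Sarnak [OS] and Ballmann–Wojtkowski [BW] to subspaces. The hypothesis forces $k<m$. Fix a linear isometric embedding $\iota:\mathbb R^{m-k}\to v^\perp$, and put
$$Y=A\iota,\qquad E=E(t)=\operatorname{im}Y,\qquad W=Y^{\mathsf T}Y'=Y^{\mathsf T}UY.$$
Then $W'=Y^{\mathsf T}(U^2+K)Y$. Since $(U^2)_E\ge(U_E)^2$,
$$(\log\det W)'=\operatorname{tr}\big(U_E^{-1}(U^2+K)_E\big)\ge\operatorname{tr}U_E+\operatorname{tr}(U_E^{-1}K_E)\ge2\operatorname{tr}\sqrt{K_E}.$$
The last step is the expansion of $\|U_E^{1/2}-U_E^{-1/2}K_E^{1/2}\|_{HS}^2\ge0$. By eigenvalue interlacing,
$$\operatorname{tr}\sqrt{K_E}\ge\sum_{i>k}\sqrt{\mu_i}\ge k+\theta.$$

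We have $\det W=\det U_E\cdot\det(Y^{\mathsf T}Y)$. This is at least $1$ at $t=1$, and $\det U_E\le(\coth1)^m$ for $t\ge1$. Thus
$$\det(Y^{\mathsf T}Y)^{1/2}\ge c(n)\,e^{(k+\theta)t}\qquad(t\ge1).$$
The minimum of the left side over $\iota$ is $\sigma_{k+1}\cdots\sigma_m$. So (8) gives $Z_k\le C(n)e^{-\theta t}$, and Corollary 2 applies.

*Proof of part 2.* Let $\lambda_1\ge\dots\ge\lambda_m>0$ be the eigenvalues of $U$. Put $s=\lambda_1+\dots+\lambda_k$ and $w=H-2s$. Both functions are locally Lipschitz in $t$.

At a time where $s$ is differentiable, let $E$ be spanned by eigenvectors for $\lambda_1,\dots,\lambda_k$. Keeping $E$ fixed, the function $s-\operatorname{tr}U_E$ is nonnegative and vanishes at that time. Therefore
$$s'=\operatorname{tr}(K-U^2)_E\le\sum_{i\le k}\mu_i-\sum_{i\le k}\lambda_i^2.$$
It follows that, almost everywhere,
$$w'\ge\theta+\sum_{i\le k}\lambda_i^2-\sum_{i>k}\lambda_i^2\ge\theta+\lambda_k\Big(\sum_{i\le k}\lambda_i-\sum_{i>k}\lambda_i\Big)=\theta-\lambda_kw.$$

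Near $t=0$ we have $w\sim(m-2k)/t>0$, so $w$ stays positive. Since $\lambda_k\le\coth t$, we get $(w\sinh t)'\ge\theta\sinh t$. Hence $w\ge\theta\tanh(t/2)$.

For any fixed $k$-dimensional subspace, the logarithmic derivative of its volume expansion under $A$ is at most $s$. Therefore
$$a_k^2/j\le C(n)\exp\Big(-\int_1^tw\Big)\le C'(n)\,e^{-\theta t}.$$
Apply Corollary 2. ∎

*Proof of Corollary D.* In both cases $\mu_i\le f$ for all $i$. Let $1\le k\le n/2-1$.

In the first case $\sum_i\mu_i\ge(m-1)f$. This implies $\mu_m\ge0$, and also
$$\sum_i\mu_i\ge2kf\ge2\sum_{i\le k}\mu_i.$$
In the second case
$$\sum_{i>k}\mu_i\ge\frac n2\Big(1-\frac2n\Big)f\ge kf\ge\sum_{i\le k}\mu_i.$$

So $\sec\le0$ in both cases. After a constant rescaling, Theorem C(2) applies with $\theta=0$ and gives $b_k^{(2)}=0$. Also $b_0^{(2)}=0$, because $\pi_1M$ is infinite. Poincaré duality and Atiyah's formula $\chi=\sum(-1)^kb_k^{(2)}$ finish the proof. ∎

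## 6. Proof of Proposition E

The idea of creating focal points without creating conjugate points goes back to Gulliver [Gu]. We focus one normal direction at a time, which keeps the Ricci curvature negative.

**Step 1: a model Jacobi equation.** Choose a smooth nonincreasing function $u$ with $|u'|\le1$, equal to $1$ near $(-\infty,0]$ and to $-1$ near $[3,\infty)$. Put $p=1-u^2-u'$. Then $0\le p\le2$, and $p$ is supported in $(0,3)$. For compactly supported $z$,
$$\int\big(z'^2+(1-p)z^2\big)=\int(z'-uz)^2\ge0.$$

Let $0<\eta<1$ and $L=3m$. Put $p_i(t)=(1-\eta)\,p(t-3i+3)$ for $1\le i\le m$, and $P=\operatorname{diag}(p_i)$. The $p_i$ have disjoint supports in $(0,L)$. For compactly supported $\mathbb R^m$-valued $z$, the previous inequality gives
$$\int\big(|z'|^2+\langle(1-P)z,z\rangle\big)\ge\eta\int\big(|z'|^2+|z|^2\big).\tag{9}$$

Let $u_i$ solve $u_i'=1-p_i-u_i^2$ with $u_i(0)=\coth t_0$. As $\eta\to0$ and $t_0\to\infty$, this solution converges on $[0,L]$ to $u(t-3i+3)$. Fix $\eta$ and $t_0$ so that $u_i(L)<0$ for all $i$.

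**Step 2: a perturbation of hyperbolic space.** Let $(t,x)\in\mathbb R\times\mathbb R^m$ be Fermi coordinates about a line $\gamma$ in $(\mathbb H^n,g_0)$. For small $\nu>0$ choose a smooth cutoff $\tau:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\nu,\infty)$, and satisfies $|r\tau'|+|r^2\tau''|\le\nu$. A slowly varying function of $\log r$ will do. Put
$$g_\nu=g_0-\tau(|x|)\sum_ip_i(t)\,x_i^2\,dt^2.$$

The perturbation is supported in the tube $[0,L]\times\{|x|\le\nu\}$, and it tends to $0$ in $C^1$ as $\nu\to0$. The second derivative of its coefficient in the direction $x_i$ is $-2\tau p_i+o(1)$. All other second partial derivatives are $o(1)$. So, uniformly for unit vectors $a,b$,
$$R_\nu(a,b,b,a)=R_0(a,b,b,a)+\tau\sum_ip_i\,\big((dt\wedge dx_i)(a,b)\big)^2+o(1).\tag{10}$$
At most one $p_i$ is nonzero at each point. Hence $|\sec|\le1+o(1)$ and $\mathrm{Ric}\le-(n-3)+o(1)$.

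The $1$-jet of the metric along $\gamma$ is unchanged. So $\gamma$ is still a geodesic, the fields $\partial_{x_i}$ are parallel along it, and $K=1-P$ there. The sphere centred at $\gamma(-t_0)$ therefore has principal curvatures $u_i(L)<0$ at $\gamma(L)$.

**Step 3: the index form on bounded intervals.** Write $I(z)=\int\big(|z'|^2+\langle Kz,z\rangle\big)$ for normal fields vanishing at the ends of a geodesic segment. Fix $\ell>0$. We claim that, for all small $\nu$, every $g_\nu$-geodesic segment of length $\ell$ satisfies
$$I(z)\ge\frac\eta2\int|z|^2.\tag{11}$$

Suppose not, and take segments violating (11) with $\nu\to0$. They must meet the tube. The Christoffel symbols converge uniformly, so a subsequence converges, together with parallel frames, to a hyperbolic geodesic segment. There are two cases.

* If the limit lies in $\gamma$, choose the frames to converge to $(\partial_{x_i})$. Then (10) and $0\le\tau\le1$ give $K\ge1-P-o(1)$. This contradicts (9).
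* Otherwise the limit meets $\gamma$ at most once. The time spent in the tube then tends to $0$, so $K\to1$ in $L^1$. Since $\sup|z|^2\le\int(|z'|^2+|z|^2)$, we again get a contradiction.

**Step 4: the closed manifold.** By residual finiteness there are closed hyperbolic $n$-manifolds with arbitrarily large injectivity radius $\rho_0$. Insert one copy of the perturbation into such a manifold. For large $\rho_0$, distinct lifts of the tube are at least $\rho_0>\ell$ apart. So (11) holds for every segment of length $\ell$.

Choose functions $\chi_a$ on $\mathbb R$, supported in intervals of length $\ell$, with $\sum\chi_a^2=1$ and $\sum\chi_a'^2\le C/\ell^2$. We fix $\ell$ first, so that $C/\ell^2\le\eta/4$; then we choose $\nu$, and then $\rho_0$. On a geodesic segment of any length,
$$I(z)=\sum_aI(\chi_az)-\int\sum_a\chi_a'^2|z|^2\ge\frac\eta4\int|z|^2.\tag{12}$$
Hence there are no conjugate points. The injectivity radius is therefore half the length of the shortest noncontractible loop. For large $\rho_0$ it exceeds $t_0+L$, so the sphere of Step 2 has the required property.

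**Step 5: the bound on $\bar q$.** By (12), the equation $z''=(K-\eta/8)z$ also has no conjugate points. For small $\nu$ we have $K-\eta/8\le\lambda^2$, where $\lambda=\sqrt{1-\eta/16}<1$. Let $\widehat U$ be the Riccati solution of this equation with $\widehat U\sim I/t$ at $t=0$. Green's argument from Lemma 1 gives $\widehat U\ge-\lambda$, and Riccati comparison gives $U\ge\widehat U$.

Outside the tubes $U'=1-U^2$. So $U\ge0$ once the geodesic has stayed outside them for time $\operatorname{artanh}\lambda$.

Geodesics in the universal cover minimize distance. Hence all visits to a given tube occur within a time interval of length $L+2$. Visits to different tubes are at least $\rho_0$ apart. Uniformly in $v$, we obtain
$$\limsup_{t\to\infty}\frac1t\int_0^tN(v,s)\,ds\le\frac{m\,(L+2+\operatorname{artanh}\lambda)}{\rho_0}.$$
The right side is less than $\varepsilon$ for large $\rho_0$, and this bound on time averages is unchanged by rescaling the metric. A final rescaling, by a factor tending to $1$ as $\nu\to0$, gives $|\sec|\le1$, $\mathrm{Ric}\le-(n-3-\varepsilon)$ and $\bar q<\varepsilon$. ∎
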